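# When Silence Ends: An Index Theorem for Firm Disclosures amid a Stream of External News

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study when a manager reveals verifiable information while investors keep receiving external news about her firm. The news may be continuous, lumpy, or of uncertain veracity. Silence may be sustained by uncertain information endowment, by a disclosure cost, or by both. We show that the classical threshold equation survives once the nondisclosure price is replaced by its Gittins index. If information accumulates more slowly than an explicit multiple of the manager's discount rate, every equilibrium is of threshold type, and the index yields the equilibrium with the least disclosure. Under log-concavity it is the only equilibrium. If, in the log-concave case, cost is the only friction, the index yields the unique threshold equilibrium at every speed of news. With uncertain endowment, fast news can destroy all threshold equilibria. Finally, when disclosure is free, Brownian news makes informed managers disclose eventually, and we find the exact tail exponent of the delay.

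**Keywords:** voluntary disclosure, external news, uncertain veracity, disclosure timing, Gittins index

**JEL:** C73, D82, D83, G14

## 1 Introduction

Investors who hear nothing from a firm still hear a great deal about it. Analysts revise forecasts, peers report earnings, and rumors circulate. A manager who holds private information therefore faces the same choice every day. She can disclose now, or she can wait in the hope that the next piece of news flatters her firm. When does she speak, and how should investors price her silence in the meantime?

Acharya, DeMarzo and Kremer (2011) and Libgober, Michaeli and Wiedman (2023) study these questions around a single external signal. A continuing stream of news raises three difficulties. First, silence is an option, so each type of manager solves a stopping problem. Second, the payoff in that problem is a price that depends on the stopping rules of all other types along the entire history. Third, the manager forecasts the news better than investors do. A better type gains more from disclosure, but she also expects better news if she waits, so it is unclear whether better types disclose first.

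We show that the equilibrium nevertheless has a simple form. In the static theory, the threshold $b$ solves

$$\text{nondisclosure price at threshold } b\;=\;b-c,$$

where $c$ is the disclosure cost. Now imagine that investors kept the threshold $b$ forever. Ask for the highest discounted average price that type $b$ could secure over a spell of silence of her own choosing. We call this number the *disclosure index*. It is a Gittins index, and it is computed from primitives without solving for anyone else's behavior. In the dynamic game the index takes the place of the price in the equation above. The threshold stays put while the index is at least $b-c$, and otherwise falls just far enough to restore equality.

Our main result (Proposition 1) establishes this for any continuous prior and for a broad class of news, including reports of uncertain veracity. No monotone likelihood ratio is assumed. The condition is that, over the manager's horizon, the news carries less information than one normal signal whose standard deviation is half the range of firm values. Then every equilibrium is a threshold equilibrium, even though we allow mixed and history-dependent strategies. The index rule is an equilibrium, and no equilibrium involves less disclosure.

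With a log-concave prior and log-concave noise we obtain more (Proposition 2). At every speed of news, the index rule is the only candidate for a threshold equilibrium, and its threshold is a running minimum. Under the condition above it is therefore the unique equilibrium. If the manager is known to be informed, it is an equilibrium at every speed. If her endowment is uncertain, some bound on the speed is necessary, because threshold equilibria can fail to exist (Proposition 3).

We then turn to the long run. With Brownian news, uncertain endowment only postpones disclosure, whereas a disclosure cost can prevent it forever. Under the index rule with free disclosure, the delay has a power-law tail whose exponent depends only on the probability that the manager is informed. The expected delay is infinite if this probability is below about $0.923$ and finite if it is above.

## 2 Related Literature

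We build on the two classical explanations of why the unraveling of Grossman (1981) and Milgrom (1981) fails: disclosure costs (Verrecchia 1983) and uncertain information endowment (Dye 1985; Jung and Kwon 1988).

Two papers are closest to ours. Acharya, DeMarzo and Kremer (2011) study a firm that can preempt a public announcement. The option value of silence and the triggering of disclosures by bad news are their insights. They let the manager become informed at a random date, which we do not. Libgober, Michaeli and Wiedman (2023) introduce uncertain veracity and study disclosure before or after one truth-or-noise signal. They treat a noisy veracious signal only for a given threshold, and they leave non-threshold equilibria of their dynamic game as an open question. We solve for equilibrium with an unending sequence of such noisy signals and rule out non-threshold equilibria in that setting. Our model does not nest their two-date game, and it excludes exactly revealing signals.

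Frenkel, Guttman and Kremer (2020) study external information that is perfect whenever it arrives. Banerjee, Marinovic and Smith (2021) show in a static model that precise investor information can break threshold equilibria. Proposition 3 is a dynamic counterpart of their finding. In Guttman, Kremer and Skrzypacz (2014), Aghamolla and An (2021), Kremer, Schreiber and Skrzypacz (2024) and Kolb and Zhou (2026), the dynamics come mainly from changes in the sender's own information. Daley and Green (2012) study trade under Brownian news with two seller types.

Several of our tools have precedents. Freezing aggregate behavior at the marginal agent is the idea of Leahy (1993). The index is that of Gittins (1979), and running extrema of such indices appear in Bank and El Karoui (2004). Kwon and Palczewski (2022) solve an exit game with a continuum of types and a common diffusion. In these models the law of the public state does not depend on private types, which is the central obstacle here. We overcome it by treating a stopping rule as a probability distribution, as in Fudenberg and He (2018), and comparing types through the Hellinger process (Jacod and Shiryaev 2003).

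## 3 Model and Benchmark

**Players and payoffs.** Time is $t\in[0,\infty)$. A manager ("she") runs a firm of value $v\in[0,1]$. The prior density $g$ is continuous on $[0,1]$ and positive on $(0,1)$. Risk-neutral investors price the firm at its expected value. This is $P_t$ while the manager is silent and $v$ after she discloses. If she discloses at date $\tau\le\infty$, she receives

$$\int_0^\tau re^{-rt}P_t\,dt+e^{-r\tau}(v-c),$$

where $r>0$ is her discount rate and $c\ge0$ is the disclosure cost.

**Information structure.** There are two sources of information.

1. *External news.* Everyone observes $X_t=\alpha vt+B_t$, where $B$ is a standard Brownian motion and $\alpha\ge0$. Everyone also observes real-valued reports $s_1,s_2,\dots$, which arrive at the dates $T_i$ of a Poisson process with rate $\lambda\ge0$. Each report has density $f(s|v)>0$, continuous in $v$. Given $v$, the Brownian motion, the dates and the reports are independent.

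2. *Manager's endowment.* With probability $p\in(0,1]$, independently of everything else, the manager learns $v$ at date 0 and can verifiably disclose it at any date. Otherwise she stays silent forever. At least one friction is present: $p<1$ or $c>0$.

Let $\mathbb P_v$ be the law of the news given $v$, and let $(\mathcal F_t)$ be its right-continuous filtration. The news is summarized by the log-likelihood

$$\ell_t(x)=\alpha xX_t-\tfrac12\alpha^2x^2t+\sum_{T_i\le t}\log f(s_i|x).$$

We view $\ell_t$ as an element of $C[0,1]$ with the supremum norm. Note that $\ell_0=0$.

**Speed of news.** The news separates $v$ from $v'$ at the Hellinger rate

$$H(v,v')=\frac{\alpha^2(v-v')^2}{8}+\lambda\Big(1-\int\sqrt{f(s|v)f(s|v')}\,ds\Big).$$

We assume that $I\equiv\sup_{v\ne v'}8H(v,v')/(v-v')^2$ is finite, and define the *speed of news* as

$$\kappa\equiv\sqrt{I/(4r)}.$$

For smooth $f$, the number $I$ is the maximal Fisher information per unit of time. If values ranged over an interval of length $D$, the condition $\kappa<1$ used below would read $ID^2<4r$.

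For an example with uncertain veracity, let each report equal $v$ plus a $N(0,\eta^2)$ error with probability $q$, and otherwise be drawn from any density unrelated to $v$. Concavity of $(a,b)\mapsto\sqrt{ab}$ gives $I\le\alpha^2+\lambda q/\eta^2$.

**Equilibrium.** A strategy is a jointly measurable family of stopping times $\tau(v,\xi)$, where $\xi$ is a private uniform draw. Let $\sigma_t(v)$ be the probability, over $\xi$, that $\tau(v,\xi)>t$. Bayes' rule gives

$$P_t=\frac{\int x\,(1-p+p\sigma_t(x))\,e^{\ell_t(x)}g(x)\,dx}{\int(1-p+p\sigma_t(x))\,e^{\ell_t(x)}g(x)\,dx}.\tag{1}$$

An *equilibrium* consists of a strategy and a progressively measurable price in $[0,1]$ such that (1) holds whenever it is defined, and each $\tau(v,\xi)$ maximizes the gain over immediate disclosure,

$$U(v,\tau)=\mathbb E_v\int_0^\tau re^{-rt}(P_t-v+c)\,dt.$$

Types below $c$ never disclose. The denominator in (1) is therefore almost surely positive, and off-path beliefs play no role. We identify equilibria whose $\sigma$ agree up to null sets.

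**Definition 1.** A *threshold equilibrium* is one in which, almost surely and for all $t$, $\sigma_t(v)=\mathbf 1_{v\le b_t}$ for almost every $v$.

The threshold $b_t=\int\sigma_t(v)\,dv$ is adapted, nonincreasing and right-continuous. It may depend on the history in any way. The price is then $P_t=\Pi(\ell_t,b_t)$, where

$$\Pi(\ell,b)\equiv\frac{\int x\,(1-p+p\mathbf 1_{x\le b})\,e^{\ell(x)}g(x)\,dx}{\int(1-p+p\mathbf 1_{x\le b})\,e^{\ell(x)}g(x)\,dx}.$$

When $p=1$ we set $\Pi(\ell,0)=0$. The function $\Pi$ is jointly continuous.

**Benchmark.** Suppose that investors have seen $\ell$, no more news will come, and disclosure is free.

**Lemma 0 (Dye 1985; Jung and Kwon 1988; Acharya, DeMarzo and Kremer 2011).** *Let $p<1$. The equation $\Pi(\ell,v)=v$ has a unique solution $v^B(\ell)\in(0,1)$, which is continuous in $\ell$. Under any strategy, $P_t\ge v^B(\ell_t)$. Moreover, $\Pi(\ell,v)-v\le-(1-p)(v-v^B(\ell))$ for $v\ge v^B(\ell)$.*

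## 4 Investor Beliefs and Market Prices

A manager evaluates a spell of silence by the average price she expects during it. For a stopping time $\tau>0$ and a progressively measurable process $Y$, define

$$A_v^\tau[Y]\equiv\frac{\mathbb E_v\int_0^\tau e^{-rt}Y_t\,dt}{\mathbb E_v\int_0^\tau e^{-rt}\,dt}.$$

Type $v$ weakly prefers waiting until $\tau$ to disclosing at once if and only if $A^\tau_v[P]\ge v-c$.

Different types expect different news, so they disagree about this average. One might fear that a suitable stopping rule, or an irregular price process, could magnify the disagreement without limit. The next lemma shows that neither can.

**Lemma 1 (Bounded disagreement).** *For all $v,v'$, every stopping time $\tau>0$ and every bounded progressively measurable $Y$,*

$$\big|A_v^\tau[Y]-A_{v'}^\tau[Y]\big|\le\kappa\,|v-v'|\,\Big(A_v^\tau[Y^2]^{1/2}+A_{v'}^\tau[Y^2]^{1/2}\Big).$$

*In particular, $|A_v^\tau[Y]-A_{v'}^\tau[Y]|\le\kappa|v-v'|$ whenever $0\le Y\le1$.*

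Thus the value of silence rises with the manager's type at a rate of at most $\kappa$, whatever investors conjecture. The value of disclosure rises at rate one.

**Definition 2.** The *disclosure index* is

$$\Gamma(\ell,b)\equiv\sup_{\tau>0}A_b^\tau\big[\Pi(\ell+\ell_t,b)\big].$$

The number $b$ plays two roles. It is the threshold that investors are imagined to hold fixed, and it is the true value that generates future news. The index is jointly continuous (Lemma B.2). Letting $\tau\downarrow0$ shows that $\Gamma\ge\Pi$. The difference is the option value of silence.

## 5 Disclosure Incentives

### 5.1 General News

For each path of news, let $b^*$ be the largest nonincreasing, right-continuous path in $[0,1]$ that satisfies

$$\Gamma(\ell_t,b_t)\ \ge\ b_t-c\qquad\text{for all }t.\tag{2}$$

The appendix shows that this path exists. We call $b^*$ the *index rule*.

**Proposition 1 (Index theorem).** *Suppose $\kappa<1$.*

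*(a) Every equilibrium is a threshold equilibrium.*

*(b) The index rule is an equilibrium. Type $v$ discloses at $\inf\{t:b^*_t<v\}$, and the nondisclosure price is $\Pi(\ell_t,b_t^*)$.*

*(c) In every equilibrium, almost surely, $b_t\le b_t^*$ for all $t$.*

The proposition reduces a fixed point over a continuum of interacting stopping problems to separate single-agent problems, one for each type. It applies when investors doubt the veracity of the news, when posteriors have several peaks, and when prices are non-monotonic in the news. Without news, $\Gamma=\Pi$ and we recover the equations of Dye and Verrecchia.

To see why the threshold can be frozen, consider the marginal type $b_t$. She is the next to disclose, so she leaves as soon as the threshold moves. For as long as she stays silent, investors do use the threshold $b_t$. Her problem is therefore the one that defines the index. Lemma 1 then transfers her incentives to all other types.

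### 5.2 Log-Concave News

Even without news, Verrecchia's model can have several equilibria, so uniqueness requires more structure. We call the environment *log-concave* if $g$ is log-concave and $f(s|v)=f_0(s-v)$ for a log-concave density $f_0$. In this case every $\ell_t$ is concave.

**Proposition 2 (Uniqueness).** *Let the environment be log-concave. For concave $\ell$, the function $v\mapsto\Gamma(\ell,v)-v$ is strictly decreasing. With $w(\ell)\equiv\max\{v:\Gamma(\ell,v)\ge v-c\}$, the index rule is*

$$b_t^*=\inf_{u\le t}w(\ell_u).$$

*(a) For every $\kappa$, any threshold equilibrium has threshold $b^*$.*

*(b) If $\kappa<1$, the index rule is the unique equilibrium.*

*(c) If $p=1$, the index rule is the unique threshold equilibrium for every $\kappa$.*

The substance of part (a) is that there are no self-fulfilling rushes to disclose. A manager might speak early only because she fears that slightly worse types are about to speak, and those types might fear the same. The proof follows this chain down to the lowest type, who never discloses, and shows that no option value can be given up along the way.

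### 5.3 Fast News

Part (c) uses the fact that, when $p=1$, a higher threshold always raises the nondisclosure price. With uncertain endowment this is false, and the conclusion fails as well.

**Proposition 3 (Failure of thresholds).** *Let $g$ be log-concave, $p<1$, $c=0$ and $\alpha=0$, and let reports be $N(v,\eta^2)$. For every sufficiently large $\lambda/r$, no threshold equilibrium exists once $\eta$ is sufficiently small.*

Precise reports tell investors whether a silent firm lies above or below the initial threshold. A firm just above it is taken to be uninformed, so its price carries almost no discount for silence. This makes waiting more valuable to its manager than to the marginal type.

## 6 Extensions

### 6.1 Distance from the Static Threshold

The next result bounds how much the anticipation of news can crowd out disclosure. It does not require log-concavity, so it covers uncertain veracity.

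**Proposition 4 (Crowding out).** *Let $p<1$ and $c=0$. In every threshold equilibrium, almost surely and for all $t$,*

$$0\ \le\ b_t-\inf_{u\le t}v^B(\ell_u)\ \le\ \frac{3\kappa}{2(1-p)}.$$

As the manager becomes impatient, all equilibria therefore converge uniformly to the running minimum of the static threshold.

### 6.2 Unraveling in the Long Run

In this subsection $g$ is log-concave, $p<1$, and the news is Brownian: $\lambda=0<\alpha$. The first result applies at every speed, and to any equilibrium that exists.

**Proposition 5 (Eventual unraveling).** *There is a date $t_0$ such that the following holds in every equilibrium. If type $v$ discloses at a date after $t_0$, each higher type has almost surely disclosed by that date. If $c=0$, every informed type $v\in(0,1)$ discloses in finite time, $\mathbb P_v$-almost surely.*

Under the index rule we can say how long this takes. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Let $k(p)>0$ solve

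$$(1-p)k=p\big(\varphi(k)-k\Phi(-k)\big).\tag{3}$$

We use a classical fact about square-root boundaries (Breiman 1967; Uchiyama 1980). As $t\to\infty$,

$$\Pr\big(B_u>k\sqrt u\ \text{ for all }u\in[1,t]\big)=t^{-\nu(k)+o(1)}.\tag{4}$$

Here $\nu(k)$ is the lowest eigenvalue of $y\mapsto-\frac12(y''-zy')$ on $L^2((k,\infty),\varphi)$ with $y(k)=0$. It is continuous and strictly increasing in $k$. The eigenfunctions $z$ and $z^2-1$ give $\nu(0)=\frac12$ and $\nu(1)=1$.

**Proposition 6 (Length of silence).** *Let $\tau_v$ be the disclosure date of a type $v\in(0,b_0^*)$ under the index rule.*

*(a) If $c=0$, then $\mathbb P_v(\tau_v>t)=t^{-\nu(k(p))+o(1)}$. Hence $\mathbb E_v\tau_v$ is infinite for $p<p^*$ and finite for $p>p^*$, where*

$$p^*=\frac1{1+\varphi(1)-\Phi(-1)}\approx0.923.$$

*(b) If $c>0$, then $\mathbb P_v(\tau_v=\infty)>0$.*

## 7 Empirical Implications

First, in the log-concave case, disclosures after date 0 occur only when $w(\ell_t)$ reaches a record low. Bad news that merely reverses earlier good news triggers none. Two silent firms with the same cumulative news can also trade at different prices, because their past lows differ.

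Second, the two classical frictions leave different traces in the duration of silence. Under Brownian news, a cost produces informed managers who never disclose. Uncertain endowment produces a power-law tail of delays.

Third, for a given firm value, the exponent of that tail identifies $p$. It does not depend on the prior, the precision of the news or the manager's discount rate.

## 8 Conclusion

The static threshold equation extends to a continuing stream of external news once the price is replaced by its index. When $\kappa<1$, this gives the equilibrium with the least disclosure, which is the only equilibrium under log-concavity. Two questions remain open. We do not know the largest speed at which thresholds survive under uncertain endowment. We also do not establish the existence of an equilibrium where they fail.

## Appendix A: Proofs

The proofs use the conventions and lemmas of Appendix B. Throughout, let

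$$\Delta(\ell,v)\equiv\Gamma(\ell,v)-v+c.$$

This function is continuous, and $\Delta(\ell,0)\ge0$.

**Proof of Lemma 0.** Take expectations under the density proportional to $e^\ell g$, and let $F(v)=(1-p)\mathbb E(x-v)^+-\mathbb E(v-x)^+$. Then $F(0)>0>F(1)$, and $F$ has slope at most $-(1-p)$. Also $\Pi(\ell,v)-v=F(v)/Z$ for some $Z\in[1-p,1]$. This gives every claim except the bound on $P_t$. That bound follows from $\mathbb E[(x-v^B)(1-p+p\sigma(x))]\ge F(v^B)=0$. ∎

**Proof of Lemma 1.** Write $H=H(v,v')$ and $L_t=e^{\ell_t(v')-\ell_t(v)}$. Under $\mathbb P_v$, the process $\log L$ has independent stationary increments, with $\mathbb E_vL_t=1$ and $\mathbb E_v\sqrt{L_t}=e^{-Ht}$. So $L_t$ and $e^{Ht}\sqrt{L_t}$ are martingales. It follows that

$$(1-\sqrt{L_t})^2-2H\int_0^t\sqrt{L_u}\,du$$

is a martingale.

Let $M$, $M'$ and $R$ be the integrals of $1$, $L$ and $\sqrt L$ against the measure $\mathbf 1_{t<\tau}e^{-rt}\,dt\,d\mathbb P_v$. Lemma B.1(a) gives $r(M+M'-2R)\le2HR$. Hence

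$$\sqrt{MM'}\le\frac{M+M'}2\le\Big(1+\frac Hr\Big)R.\tag{5}$$

With respect to that measure, $A_v^\tau$ and $A_{v'}^\tau$ are expectations under the densities $d=1/M$ and $d'=L/M'$. By (5),

$$\int(\sqrt d-\sqrt{d'})^2=2-\frac{2R}{\sqrt{MM'}}\le\frac{2H}r\le\kappa^2(v-v')^2.$$

Now write $d-d'=(\sqrt d-\sqrt{d'})(\sqrt d+\sqrt{d'})$ and apply the Cauchy–Schwarz inequality. For the last claim, apply the result to $Y-\frac12$. ∎

**Proof of Proposition 1.**

*Step 1: The index rule is well defined.* Fix a path of news. Call a nonincreasing path *admissible* if it satisfies (2). The zero path is admissible. By continuity of $\Delta$, so is the pointwise supremum $\bar b$ of all admissible paths. Since $\ell_t$ is right-continuous, $t\mapsto\bar b_{t+}$ is admissible as well. It dominates every right-continuous admissible path, so it is $b^*$. The paths $\bar b$ and $b^*$ differ on at most countably many dates, and they define the same times $\tau_v=\inf\{t:b_t^*<v\}$.

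*Step 2: Part (a).* Let $v<v'$, and let $\tau$ and $\tau'$ be optimal for these types. On $\{\tau<\tau'\}$, (9) gives

$$A_v^{\tau,\tau'}[P]\le v-c\qquad\text{and}\qquad A_{v'}^{\tau,\tau'}[P]\ge v'-c.$$

By Lemma 1 these averages differ by at most $\kappa(v'-v)<v'-v$. So $\tau'\le\tau$ almost surely. By Fubini's theorem, almost surely $\sigma_t(v')(1-\sigma_t(v))=0$ for all $t$ and almost all pairs $v<v'$. This is the threshold property.

*Step 3: Part (c).* We show that every threshold equilibrium satisfies (2). This step is valid for every $\kappa$.

Fix a rational $t$ and put $\beta=b_t$. If $\beta=0$ there is nothing to prove. Otherwise take a rational $v<\beta$. By Lemma B.4 the time $\tau=\inf\{u:b_u<v\}$ is optimal for type $v$. It exceeds $t$ by right-continuity, so $A_v^{t,\tau}[P]\ge v-c$. On $[t,\tau)$ we have $v\le b_u\le\beta$. Lemmas 1 and B.2 then give

$$\Gamma(\ell_t,\beta)\ \ge\ A_\beta^{t,\tau}[\Pi(\ell_u,\beta)]\ \ge\ v-c-\kappa(\beta-v)-\omega_{\ell_t,\beta}(\beta-v).$$

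Letting $v\uparrow\beta$ proves (2) at rational dates. Right-continuity extends it to all dates. Hence $b\le b^*$.

*Step 4: Approximation by step paths.* Fix $\varepsilon>0$. Set $S_0=0$ and $\beta_0=\max\{v:\Delta(0,v)\ge0\}$. As long as the times are finite, define

$$S_{j+1}=\inf\{t\ge S_j:\Delta(\ell_t,\beta_j)\le-\varepsilon\},\qquad\beta_{j+1}=\max\{v\le\beta_j:\Delta(\ell_{S_{j+1}},v)\ge0\}.$$

The paths of $\ell$ are right-continuous and piecewise continuous. So the $S_j$ are strictly increasing stopping times, and $\Delta(\ell_{S_{j+1}},\beta_j)\le-\varepsilon$. By continuity and maximality,

$$\Delta(\ell_{S_j},\beta_j)=0\quad\text{whenever }\beta_j<1.\tag{6}$$

On a bounded time interval, $\ell_t$ stays in a compact set, where $\Delta$ is uniformly continuous. The drops $\beta_j-\beta_{j+1}$ in that interval are therefore bounded away from zero, so there are finitely many. We can thus define $b^\varepsilon_t=\beta_j$ on $[S_j,S_{j+1})$ for all $t$.

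By induction, $\beta_j\ge\bar b_{S_j}$. Indeed, $\bar b_{S_{j+1}}$ belongs to the set whose maximum is $\beta_{j+1}$. Hence $b^\varepsilon\ge\bar b$. Also $\Delta(\ell_t,b_t^\varepsilon)>-\varepsilon$ for all $t$, so $\limsup_n b^{1/n}$ is admissible and is at most $\bar b$. Therefore $b^{1/n}_t\to\bar b_t$ for every $t$.

It follows that $b^*$ is adapted. Because the convergence is from above, the times $\tau_v^\varepsilon=\inf\{t:b^\varepsilon_t<v\}$ converge to $\tau_v$ along $\varepsilon=1/n$.

*Step 5: Part (b).* Let $P^\varepsilon_t=\Pi(\ell_t,b_t^\varepsilon)$, and let $U^\varepsilon$ be the corresponding payoff. Fix a type $v$ and any stopping time $\tau$. The rule $\tau^\varepsilon_v$ is silent exactly on the intervals $[S_j,S_{j+1})$ with $\beta_j\ge v$. On each interval, $\tau$ can depart from it in one of two ways.

(i) *Extra silence:* $\beta_j<v$ and $\tau>S_j$. Put $R=\tau\wedge S_{j+1}$. By (6) and the definition of the index, $A_{\beta_j}^{S_j,R}[P^\varepsilon]\le\beta_j-c$. By Lemma 1,

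$$A_v^{S_j,R}[P^\varepsilon]\le\beta_j-c+\kappa(v-\beta_j)\le v-c.$$

So the extra silence yields no gain.

(ii) *Forgone silence:* $\beta_j\ge v$ and $\tau<S_{j+1}$. Put $R=\tau\vee S_j$. Then $S_{j+1}$ is the first date after $R$ at which $\Gamma(\ell_t,\beta_j)\le\beta_j-c-\varepsilon$. By Lemma B.3, $A_{\beta_j}^{R,S_{j+1}}[P^\varepsilon]\ge\beta_j-c-\varepsilon$. By Lemma 1,

$$A_v^{R,S_{j+1}}[P^\varepsilon]\ge\beta_j-c-\varepsilon-\kappa(\beta_j-v)\ge v-c-\varepsilon.$$

So forgoing this silence gains at most $\varepsilon$ per unit of discounted time.

In both cases the event in question is known at the start of the spell being averaged. Taking expectations and summing over $j$ gives $U^\varepsilon(v,\tau)\le U^\varepsilon(v,\tau_v^\varepsilon)+\varepsilon$. By Step 4 and dominated convergence, $U(v,\tau)\le U(v,\tau_v)$ under the price $\Pi(\ell_t,b_t^*)$. This price satisfies (1) for the strategy $(\tau_v)$. ∎

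**Proof of Proposition 2.** Strict monotonicity is Lemma B.5. Together with continuity of $\Delta$, it implies that $w$ is continuous on concave functions and that (2) is equivalent to $b_t\le w(\ell_t)$. This gives the formula for $b^*$.

*Part (a).* Let $b$ be the threshold of an equilibrium, and let $\tau_v=\inf\{t:b_t<v\}$. Step 3 above gives $b\le b^*$.

For the converse, fix $v\in(0,1]$ and an integer $n\ge1$. Put $\varepsilon=v/n$, $v_j=v-j\varepsilon$ and $S_j=\tau_{v_j}$. Let $W$ be the value function of Lemma B.3. We claim that, almost surely,

$$W(\ell_{S_j},v_j)\le\varepsilon\quad\text{on }\{S_j<\infty\}.\tag{7}$$

This holds for $j=n$, since $S_n=\tau_0=\infty$. Suppose it holds for $j+1$. Let $\theta$ be the first date $t\ge S_j$ with $W(\ell_t,v_j)=0$, and put $R=\theta\wedge S_{j+1}$. By Lemma B.3,

$$e^{-rS_j}W(\ell_{S_j},v_j)=\mathbb E_{v_j}\Big[\int_{S_j}^Rre^{-rt}\big(\Pi(\ell_t,v_j)-v_j+c\big)dt+e^{-rR}W(\ell_R,v_j)\,\Big|\,\mathcal F_{S_j}\Big].$$

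We bound the right side with three observations.

- On $[S_j,R)$ we have $v_j-\varepsilon\le b_t\le v_j$. Lemma B.5 gives $\Pi(\ell_t,v_j)\le P_t+\varepsilon$.
- The time $S_j$ is optimal for type $v_j$. So the conditional expectation of $\int_{S_j}^Rre^{-rt}(P_t-v_j+c)\,dt$ is nonpositive.
- If $R<\infty$, then $W(\ell_R,v_j)\le\varepsilon$. This value is zero when $R=\theta$. When $R=S_{j+1}$, it is at most $W(\ell_{S_{j+1}},v_{j+1})$ by Lemma B.5.

The right side is thus at most $\varepsilon\,\mathbb E_{v_j}[\int_{S_j}^Rre^{-rt}dt+e^{-rR}\mid\mathcal F_{S_j}]=\varepsilon e^{-rS_j}$. This proves (7).

Take $j=0$ and let $n\to\infty$. On $\{\tau_v<\infty\}$ we obtain $W(\ell_{\tau_v},v)=0$. So $\Delta(\ell_{\tau_v},v)\le0$ and $w(\ell_{\tau_v})\le v$. Hence, almost surely and for all rational $v$, $b_t<v$ implies $b_t^*\le v$. Therefore $b^*\le b$.

*Part (b).* Combine part (a) with Proposition 1.

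*Part (c).* Under the index rule, $\tau_v=\inf\{t:\Delta(\ell_t,v)<0\}$. As $\varepsilon\downarrow0$, this is the decreasing limit of the first dates at which $\Delta(\ell_t,v)\le-\varepsilon$. By Lemma B.3 with $a=v-c-\varepsilon$, these dates are $\varepsilon$-optimal for type $v$ against the frozen price $\Pi(\ell_t,v)$. So $\tau_v$ is optimal against the frozen price.

When $p=1$, $\Pi(\ell,b)$ increases in $b$. The actual price $\Pi(\ell_t,b_t^*)$ is therefore at least the frozen price before $\tau_v$, and at most the frozen price afterwards. So no deviation is more profitable against the actual price than against the frozen one. The index rule is thus an equilibrium, and part (a) gives uniqueness. ∎

**Proof of Proposition 3.** Write $s_i=v+\eta e_i$. Let $\bar e_n$ be the mean of $e_1,\dots,e_n$, and put $Z_n=\sqrt n\,\bar e_n$. Let $\delta=\lambda/(\lambda+r)$. The period between reports $n$ and $n+1$ has expected discounted weight $(1-\delta)\delta^n$. With $\psi$ as in Lemma B.6, define

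$$J_0=\sup_N\mathbb E\sum_{1\le n<N}\frac{\delta^n}{\sqrt n}Z_n,\qquad J_1=\sup_N\mathbb E\sum_{1\le n<N}\frac{\delta^n}{\sqrt n}\big(Z_n-\psi(-Z_n)\big).$$

The suprema run over stopping times $N\in\{1,2,\dots,\infty\}$ of $(e_n)$.

*Step 1: $J_0-J_1\to\infty$ as $\delta\to1$.* Take $N=1$ if $e_1\le0$ and $N=\infty$ otherwise. This gives $J_0\ge\mathbb E[e_1^+]\sum_n\delta^n/n\to\infty$.

Now fix any $N$. Let $Q$ be the measure on pairs $(n,\text{outcome})$, $n\ge1$, with weight $\delta^nn^{-1/2}\mathbf 1_{n<N}$, and let $M$ be its mass. Optional stopping gives $\mathbb E[nZ_n^2\mathbf 1_{n<N}]\le\mathbb E[n\wedge N]=\sum_{j=0}^{n-1}\Pr(N>j)$. Hence

$$\int Z^2dQ\le\sum_{j\ge0}\delta^j\Pr(N>j)\sum_{n>j}n^{-3/2}\le3+2M.$$

If $M<3$, then $\int Z\,dQ<6$. If $M\ge3$, then $\int Z\,dQ\le2M$ and $Q(|Z|\le3)\ge2M/3$. In the second case $\int\psi(-Z)\,dQ\ge\frac{\psi_0}3\int Z\,dQ$, where $\psi_0=\min_{[-3,3]}\psi\in(0,1)$. Thus $J_1\le\max\{6,(1-\psi_0/3)J_0\}$, which proves the claim.

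Next let

$$C_1=\sum_{n\ge1}\mathbb E\sup_{\zeta\le-1}\psi(\sqrt n\,\zeta-Z_n).$$

This is finite, because $\psi\le p\varphi/(1-p)$ and the argument is at most $-\sqrt n/2$ unless $|Z_n|>\sqrt n/2$. Fix $\delta$ so large that $J_0-J_1>C_1+3$. Below, $o(1)$ refers to $\eta\to0$.

*Step 2: The initial threshold.* Suppose $\Gamma(0,v)\ge v$ and take $a<v$. Since $\ell$ changes only at reports, the optimal time in Lemma B.3 is $T_N$ for some stopping time $N\ge1$ of the reports. Its payoff is nonnegative. Letting $a\uparrow v$ gives

$$v-\Pi(0,v)\le\sup_N\mathbb E_v\sum_{1\le n<N}\delta^n\big(\Pi(\ell_{T_n},v)-v\big)=\eta\,(J_1+o(1)).\tag{8}$$

The equality follows from Lemma B.6, with $x=\bar e_n$ and $\zeta=0$, and dominated convergence. It is uniform for $v$ in compact subsets of $(0,1)$.

By Proposition 2(a), a threshold equilibrium must follow the index rule. So $b_0=w(0)\ge v^B(0)$. By Lemma 0, (8) fails for each fixed $v\in(v^B(0),1)$ once $\eta$ is small. Hence $b_0\to v^B(0)\in(0,1)$, and (8) applies at $v=b_0$.

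*Step 3: A deviation.* By Lemma B.4, immediate disclosure must be optimal for type $b_0+\eta$. Let her instead wait until $T_N$, where $N$ attains $J_0$ to within $1$. By (8), her flow gain before the first report is at least $-\eta(J_1+1+o(1))$. Afterwards the threshold is a function of the reports and lies at least $\eta$ below her value. So Lemma B.6 applies with $\zeta\le-1$. Her total gain is at least

$$(1-\delta)\,\eta\,\big(-J_1-1+J_0-1-C_1-o(1)\big).$$

This is positive for small $\eta$, a contradiction. ∎

**Proof of Proposition 4.** On $\{\tau_v<\infty\}$ we must have $v^B(\ell_{\tau_v})\le v$. Otherwise, by Lemma 0, type $v$ would gain by waiting until $v^B(\ell_t)\le v$. Applying this to all rational $v$ gives the lower bound.

For the upper bound we show that $\Gamma\le\Pi+3\kappa/2$. Fix $(\ell,b)$ and $\tau>0$. Let $Q$ be the distribution whose mean is $\Pi(\ell,b)$, and put $Y_t=\Pi(\ell+\ell_t,b)$. If $x\sim Q$ and the news follows $\mathbb P_x$, then $Y_t=\mathbb E[x\mid\mathcal F_t]$. With $M_x=\mathbb E_x\int_0^\tau e^{-rt}dt$, it follows that

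$$\int M_x\,A_x^\tau[Y]\,Q(dx)=\int M_x\,x\,Q(dx).$$

By Lemma 1, $A_b^\tau[Y]\le\kappa+\int xM_x\,dQ\big/\int M_x\,dQ$.

In (5) we have $R\le\sqrt{MM'}$. So $\cosh\big(\frac12\log(M_x/M_{x'})\big)\le1+H(x,x')/r$. Since $\cosh y\ge1+y^2/2$, the function $\log M_x$ is $2\kappa$-Lipschitz. Variances on $[0,1]$ are at most $1/4$. By (10), reweighting $Q$ by $M_x$ therefore moves its mean by at most $\kappa/2$. This proves the claim.

By Step 3 in the proof of Proposition 1, $\Gamma(\ell_u,b_u)\ge b_u$. Hence $\Pi(\ell_u,b_u)-b_u\ge-3\kappa/2$. Lemma 0 now gives $b_t\le b_u\le v^B(\ell_u)+3\kappa/(2(1-p))$ for all $u\le t$. ∎

**Proof of Proposition 5.** Let $\mu_t$ be the mean under the density proportional to $e^{\ell_t}g$. This density is a normal density of variance $1/(\alpha^2t)$ times a log-concave function. Its variance is therefore at most $1/(\alpha^2t)$ (Brascamp and Lieb 1976). By (1),

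$$|P_t-\mu_t|\le\frac1{(1-p)\alpha\sqrt t}.$$

The function $\ell_{t+u}-\ell_t$ is concave, with slope at most $\alpha|B_{t+u}-B_t|+\alpha^2u$ in absolute value. By (10), $|\mu_{t+u}-\mu_t|$ is at most this quantity divided by $\alpha^2t$. Lemma B.1(b) now yields a constant $C$, depending only on $(p,\alpha,r)$, such that for all $v$ and all stopping times $S$ and $\tau$,

$$A_v^{S,\tau}\big[(P-\mu_S)^2\big]\le C^2/S\quad\text{on }\{1\le S<\tau\}.$$

Apply Lemma 1 to $P-\mu_S$. The averages of $P$ for types $v$ and $v'$ differ by at most $2C\kappa|v-v'|/\sqrt S$. Step 2 in the proof of Proposition 1 then gives the first claim, with $t_0=1+4C^2\kappa^2$.

Now let $c=0$, and let $\tau$ be optimal for type $v$. By (9), $v\le\mu_t+C/\sqrt t$ on $\{\tau>t\}$, for each integer $t\ge1$. The mean $\mu_t$ increases in $B_t$. At $B_t=z\sqrt t$ we have $\alpha\sqrt t(\mu_t-v)\to z$, by Lemma B.6 with $p=0$, $n=1$, $x=z$ and $\eta=1/(\alpha\sqrt t)$. So $\tau=\infty$ requires $B_t>-(\alpha C+1)\sqrt t$ for all large integers $t$. By the law of the iterated logarithm, this has probability zero. ∎

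**Proof of Proposition 6.** When $B_t=y$, we have $\ell_t(v+z)=\alpha zy-\frac12\alpha^2z^2t$ plus a constant. Write $m(t,y)$ for $\Pi(\ell_t,v)-v$ and $D(t,y)$ for $\Delta(\ell_t,v)$. Then

$$D(t,y)=c+\sup_{\tau>0}A_v^\tau\big[m(t+u,y+B_u)\big]\ge c+m(t,y),\qquad\tau_v=\inf\{t:D(t,B_t)<0\}.$$

Both $m$ and $D$ are continuous, and nondecreasing in $y$.

We first bound survival probabilities from below. Fix $t_1$, and let $E_1$ be the event that $D(u,B_u)\ge0$ on $[0,t_1]$. Since $v<w(0)$, we have $D>0$ near $(0,0)$. We also have $D>0$ for large $y$, uniformly in $u\le t_1$, because $m\to1-v$. So $E_1$ has positive probability.

Let $E_2$ be any event that requires $B$ to stay above a given curve over some period starting at $t_1$. Given $B_{t_1}$, the two events are independent, and both conditional probabilities are nondecreasing in $B_{t_1}$. Hence $\mathbb P_v(E_1\cap E_2)\ge\mathbb P_v(E_1)\,\mathbb P_v(E_2)$.

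Next apply Lemma B.6 with $n=1$, $\zeta=0$ and $\eta=1/(\alpha\sqrt t)$. As $t\to\infty$,

$$\alpha\sqrt t\,m(t,z\sqrt t)\to z-\psi(-z)\ \text{ locally uniformly},\qquad\alpha\sqrt t\,|m(t,y)|\le C\big(1+|y|/\sqrt t\big).$$

*Part (a).* Fix $z$. The quantity $\alpha\sqrt t\,m(t+u,z\sqrt t+B_u)$ converges to $z-\psi(-z)$, uniformly on bounded sets of $(u,B_u)$. For large $t$ it is dominated by $C(1+|z|+|B_u|)$. By Lemma B.1(b), its averages converge uniformly in $\tau$. Hence $\alpha\sqrt t\,D(t,z\sqrt t)\to z-\psi(-z)$.

This limit has the sign of $z(1-p+p\Phi(-z))-p\varphi(z)$. The latter has derivative $1-p+p\Phi(-z)>0$ and vanishes at $k=k(p)$. So for each $\varepsilon>0$ there is $t_1$ such that, for $t\ge t_1$, we have $D(t,y)>0$ if $y\ge(k+\varepsilon)\sqrt t$ and $D(t,y)<0$ if $y\le(k-\varepsilon)\sqrt t$. The bound on $\mathbb P_v(E_1\cap E_2)$, Brownian scaling and (4) give

$$t^{-\nu(k+\varepsilon)+o(1)}\le\mathbb P_v(\tau_v>t)\le t^{-\nu(k-\varepsilon)+o(1)}.$$

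Let $\varepsilon\to0$. Finally, $\nu(k(p))-1$ has the sign of $k(p)-1$, which by (3) is the sign of $p-p^*$.

*Part (b).* For small $\varepsilon$ and large $t_1$, the bound on $m$ gives $D(t,-\varepsilon t)>0$ for all $t\ge t_1$. The event $E_2=\{B_t>-\varepsilon t\text{ for all }t\ge t_1\}$ has positive probability, and $\tau_v=\infty$ on $E_1\cap E_2$. ∎

## Appendix B: Technical Appendix

### B.1 Preliminaries

*Null sets.* For each stopping time $S$, the laws $\mathbb P_v$ are equivalent on $\mathcal F_S\cap\{S<\infty\}$. For events decided in finite time, "almost surely" therefore has the same meaning for all types.

*Restarting.* Under $\mathbb P_v$, the news after $S$ is independent of $\mathcal F_S$ and again has law $\mathbb P_v$. On $\{S<\tau\}$, with the past held fixed, $\tau-S$ is a positive stopping time of this subsequent news. We write $A_v^{S,\tau}[Y]$ for the resulting average over $[S,\tau)$. It is defined for all $v$ at once, so $v$ may depend on the past. Lemmas 1 and B.1–B.3 apply to it.

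If $\tau$ is optimal for type $v$, then for every stopping time $S$, almost surely,

$$A_v^{S,\tau}[P]\ge v-c\ \text{ on }\{S<\tau\},\qquad A_v^{\tau,S}[P]\le v-c\ \text{ on }\{\tau<S\}.\tag{9}$$

Otherwise she would gain by switching to $S$ on the event where the inequality fails.

*Reweighting.* Reweight a distribution on $[0,1]$ by $e^{a\chi(x)}$ for $a\in[0,1]$. The derivative of its mean with respect to $a$ is $\operatorname{Cov}_a(x,\chi)$, and

$$|\operatorname{Cov}_a(x,\chi)|\le\|\chi\|,\qquad|\operatorname{Cov}_a(x,\chi)|\le\operatorname{Lip}(\chi)\operatorname{Var}_a(x).\tag{10}$$

In particular, $|\Pi(\ell,b)-\Pi(\ell',b)|\le\|\ell-\ell'\|$.

**Lemma B.1.** *Fix $v$. The following hold for all stopping times $\tau>0$.*

*(a) Let $Y\ge0$ be right-continuous and integrable with $Y_0=0$. Suppose that $Y_t-\int_0^ta_u\,du$ is a $\mathbb P_v$-martingale, where $a\ge0$. Then $rA_v^\tau[Y]\le A_v^\tau[a]$.*

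*(b) $A_v^\tau[t]\le1/r$, $A_v^\tau[t^2]\le2/r^2$ and $A_v^\tau[B_t^2]\le1/r$.*

*(c) For each $\gamma>0$ there are a number $K$ and a bounded set $E$, independent of $\tau$, with the following property. Let $G_t$ be the event that $t\le K$, $|B_t|\le K$, at most $K$ reports have arrived, and all of them lie in $E$. Then $A_v^\tau[\mathbf 1_{G_t}]\ge1-\gamma$, and on $G_t$ the function $\ell_t$ lies in a fixed compact subset of $C[0,1]$.*

*Proof.* For bounded $\tau$, integration by parts and optional stopping give

$$0\le\mathbb E_v[e^{-r\tau}Y_\tau]=\mathbb E_v\int_0^\tau e^{-rt}(a_t-rY_t)\,dt.$$

Monotone convergence yields (a). Part (b) applies (a) to $t$, $t^2$ and $B_t^2$.

By (a), the number of reports that fall in a set $E'$ has average at most $\lambda\mathbb P_v(s_1\in E')/r$. The law of $\log f(s_1|\cdot)$ on the Polish space $C[0,1]$ is tight. So we can choose a bounded $E$, with probability arbitrarily close to one, on which these functions lie in a compact set. Markov's inequality gives (c). ∎

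### B.2 The Index

**Lemma B.2.** *For each $(\ell,v)$, the quantity*

$$\omega_{\ell,v}(d)\equiv\sup_{\tau>0}A_v^\tau\Big[\max_{|b-v|\le d}\big|\Pi(\ell+\ell_t,b)-\Pi(\ell+\ell_t,v)\big|\Big]$$

*tends to zero as $d\to0$. The index $\Gamma$ is jointly continuous.*

*Proof.* The function $\Pi$ is bounded, and uniformly continuous on compact sets. So the first claim follows from Lemma B.1(c). By Lemma 1 and (10),

$$|\Gamma(\ell',v')-\Gamma(\ell,v)|\le\|\ell'-\ell\|+\kappa|v'-v|+\omega_{\ell,v}(|v'-v|).\qquad∎$$

**Lemma B.3.** *For $a\in\mathbb R$, let*

$$Y_t=\int_0^tre^{-ru}\big(\Pi(\ell+\ell_u,v)-a\big)du,\qquad W^a(\ell,v)=\sup_{\tau\ge0}\mathbb E_vY_\tau,$$

*and write $W(\ell,v)=W^{v-c}(\ell,v)$. Then $W^a\ge0$, with equality if and only if $\Gamma(\ell,v)\le a$. The time $\theta=\inf\{t:\Gamma(\ell+\ell_t,v)\le a\}$ attains the supremum. The process $Y_t+e^{-rt}W^a(\ell+\ell_t,v)$, stopped at $\theta$, is a bounded $\mathbb P_v$-martingale.*

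*Proof.* By Blumenthal's zero-one law, a stopping time is either almost surely zero or almost surely positive. This gives the first claim.

The rest follows from a standard theorem (Karatzas and Shreve 1998, Appendix D). For a bounded reward process that is continuous on $[0,\infty]$, it is optimal to stop when the Snell envelope first meets the reward, and the envelope is a martingale until then. Here $W^a$ is continuous in $\ell$ by (10). By the Markov property, the envelope of $Y$ is $Y_t+e^{-rt}W^a(\ell+\ell_t,v)$. ∎

### B.3 Thresholds

**Lemma B.4.** *In a threshold equilibrium, $\tau_v=\inf\{t:b_t<v\}$ is optimal for every type $v$.*

*Proof.* By Definition 1 at rational dates and Fubini's theorem, $\tau(v,\xi)=\tau_v$ almost surely for almost every $(v,\xi)$. So the claim holds for almost every $v$.

For any $v>0$, take such types $v_n\uparrow v$. Then $\tau_{v_n}\downarrow\tau_v$. We have $U(v,\tau)=A_v^\infty[\mathbf 1_{t<\tau}(P_t-v+c)]$, so Lemma 1 shows that $U(v_n,\tau)\to U(v,\tau)$ uniformly in $\tau$. Optimality passes to the limit by dominated convergence. Finally, $\tau_0=\infty$ is optimal for type 0 because $P_t+c\ge0$. ∎

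**Lemma B.5.** *Let the environment be log-concave and let $\ell$ be concave. Then $\Pi(\ell,v)-v$ and $\Gamma(\ell,v)-v$ are strictly decreasing in $v$, and $W(\ell,v)$ is nonincreasing in $v$.*

*Proof.* Under $\mathbb P_v$, the noise consists of $B$, the dates $T_i$ and the errors $e_i=s_i-v$. Its law does not depend on $v$, and it generates the same filtration as the news. We may therefore place all types on one noise space, with one set of stopping times. Up to a constant, $\ell_t(v+z)$ equals

$$\chi_t(z)=\alpha zB_t-\tfrac12\alpha^2z^2t+\sum_{T_i\le t}\log f_0(e_i-z),$$

which does not involve $v$.

Let $G=e^\ell g$, extended by zero outside $[0,1]$. Then $\Pi(\ell+\ell_t,v)-v=m(v,\chi_t)$, where $m(v,\chi)$ is the mean of $z$ under the density proportional to

$$G(v+z)\,e^{\chi(z)}\,(1-p+p\mathbf 1_{z\le0}).$$

When $p=1$ and $v=0$, we use the point mass at zero.

Since $G$ is log-concave, raising $v$ lowers this distribution in the likelihood ratio order. The lower end of its support is $-v$, so distinct types give distinct distributions. Hence $m$ is strictly decreasing in $v$. This proves the claims about $\Pi$ (take $\chi=0$) and $W$.

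Now fix $v<v'$. The difference $m(v,\chi)-m(v',\chi)$ is positive and continuous in $\chi\in C[-1,1]$. On the event of Lemma B.1(c) with $\gamma=\frac12$, the function $\chi_t$ lies in a compact set. So the difference is at least some $d>0$ there. Its average is thus at least $d/2$ for every $\tau$. Taking suprema proves the claim about $\Gamma$. ∎

### B.4 Prices after Precise News

**Lemma B.6.** *Let $0\le p<1$ and $\psi(z)=p\varphi(z)/(1-p+p\Phi(z))$. Let $v$ range over a compact subset of $(0,1)$, and let $n\ge1$. Consider the mean of $u$ under the density proportional to*

$$g(v+\eta u)\,(1-p+p\mathbf 1_{u\le\zeta})\,\varphi\big(\sqrt n(u-x)\big).$$

*For small $\eta$, its absolute value is at most $C(1+|x|)$, where $C$ does not depend on $(v,\eta,n,\zeta,x)$. As $\eta\to0$, it converges to $x-n^{-1/2}\psi(\sqrt n(\zeta-x))$, uniformly in $v$, $\zeta$ and bounded $x$.*

*Proof.* Choose $d>0$ such that $g$ is bounded away from zero within distance $2d$ of the compact set, and let $\eta\le d$.

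If $\eta|x|\le d$, then $g(v+\eta u)$ is bounded below on $|u-x|\le1$. It is also bounded above everywhere, so the mean of $|u-x|$ is bounded. If $\eta|x|>d$, then $|u|\le1/\eta<|x|/d$ on the support. This proves the bound.

For the limit, boundedness and uniform continuity of $g$ allow us to replace $g(v+\eta u)$ by $g(v)$. A standard normal variable weighted by $1-p+p\mathbf 1_{(-\infty,z]}$ has mean $-\psi(z)$. ∎
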